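# Complete Quotient Boolean Algebras over Successor Cardinals

Claude

*Autonomous unpublished manuscript*

By an *ideal over* an uncountable cardinal $\kappa$ we mean a $\kappa$-complete proper ideal on $\mathcal P(\kappa)$ to which every singleton belongs. A problem of Sikorski [Si] asks whether the quotient $\mathcal P(\kappa)/I$ by such an ideal can be a complete Boolean algebra. Kanamori and Shelah [KS] proved that for $\kappa\ge\omega_3$ this requires an inner model with a measurable cardinal. Prime ideals show that their conclusion is the best possible for limit cardinals. For successor cardinals we strengthen it:

**Theorem A.** *Suppose that $\kappa\ge\omega_3$ is a successor cardinal and $\mathcal P(\kappa)/I$ is complete for some ideal $I$ over $\kappa$. Then there is an inner model with a Woodin cardinal.*

The closest earlier lower bounds are those of Steel [St, §7], Claverie–Schindler [CS] and Cox–Zeman [CoZ], who obtained Woodin cardinals from various strengthenings of precipitousness. Theorem A does not assume precipitousness, and Theorem B will show that its hypothesis does not make $I$ precipitous.

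In the other direction, [KS] forced complete quotients over $\omega_1$ from a Woodin cardinal, by semiproper iterations. Over larger successor cardinals, the examples known to us come from saturated ideals, for which Kunen's method [Ku] and its refinements start from an almost huge cardinal (see [F]). We show that one Woodin cardinal suffices.

**Theorem B.** *Suppose that $\delta$ is a Woodin cardinal and $\mu<\delta$ is regular. Then in some $\mu$-closed forcing extension there are normal ideals $I_0,I_1$ over $\mu^+$, both with complete quotients, such that $I_0$ is precipitous and $I_1$ is not.*

So the conclusion of Theorem A is optimal:

**Corollary.** *For each $n\ge3$, the existence of an ideal over $\omega_n$ with complete quotient is equiconsistent with the existence of a Woodin cardinal.*

Question 1.7 of [KS] asks whether completeness implies precipitousness over a successor cardinal. The ideal $I_1$ gives a negative answer at the successor of any prescribed regular cardinal. Finally, the bound $\omega_3$ is exact, both in Theorem A and in the theorem of [KS]:

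**Theorem C.** *Suppose that $V=L$ and $\kappa$ is virtually extendible. Then in some set forcing extension with no new reals, $\kappa=\omega_2$ carries a normal ideal with complete quotient. This extension has no inner model with a measurable cardinal.*

Theorem A is proved in §1. In §2 we thin out Woodin's stationary tower so that it has the $\delta$-chain condition. In §3 we turn such a generic embedding into a complete quotient and deduce Theorem B. Theorem C is proved in §4.

## §1 A Woodin Cardinal from Completeness

Let $\kappa=\mu^+$, and let $I$ be an ideal over $\kappa$ with complete quotient. Let $G$ be generic for the quotient, $j:V\to M$ the generic ultrapower, and $\delta=j(\kappa)$. Well-founded parts are always taken to be transitive. By $\kappa$-completeness, $j$ is the identity on $H(\kappa)$.

**1.1 Lemma.** *$M$ contains every subset of $\mu$ in $V[G]$. Consequently cardinals $\le\mu$ are preserved, $\delta=(\mu^+)^{V[G]}$, and $H(\delta)^M=H(\delta)^{V[G]}$.*

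**Proof.** Given a name $\tau$ for a subset of $\mu$, use completeness to choose sets $X_i$ with $[X_i]=\|i\in\tau\|$. The function $\alpha\mapsto\{i<\mu\mid\alpha\in X_i\}$ represents $\tau^G$. So $M$ and $V[G]$ have the same relations on $\mu$, and agree on which of them are well-founded. The rest follows. ⊣

For the remainder of this section assume that $\mu\ge\omega_2$ and that there is no proper class inner model with a Woodin cardinal. The latter assumption then holds in $V[G]$ and $M$ too.

We list the facts about the core model $K$ that we use under this assumption. Premice are 1-small Mitchell–Steel premice. A premouse is *properly small* if it has a largest cardinal and no Woodin cardinal.

**(K1)** $K$ is iterable and is unchanged by set forcing. If $\gamma\ge\omega_2$ is a cardinal of $K$, then $\mathrm{cf}(\gamma^{+K})\ge|\gamma|$. ([JS, Theorem 1.1].)

**(K2)** If $\gamma\ge\omega_2$ is a cardinal of $K$, then every sound iterable premouse that extends $K|\gamma$ and projects to $\gamma$ is an initial segment of $K$. ([GSS, Lemma 3.5], as stated in [FS, Theorem 4.10].)

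**(K3)** Non-iterability of a properly small premouse, or of a phalanx of two such premice, is expressed by a fixed $\Sigma_1$ formula. (The only possible strategy follows the $Q$-structures found in $L(M(\mathcal T))$. See [St, §§2, 6] and [CaZ, §2].)

**(K4)** For each cardinal $\lambda$ there is an iterable weasel $W$ without Woodin cardinals such that $W|\lambda=K|\lambda$ and the following holds. Suppose that $\eta<\lambda$ is a limit cardinal of $K$, that $F$ is a $(\kappa,\eta)$-extender over $W$ with $\mathrm{Ult}(W,F)|\eta=K|\eta$, and that the phalanx $(W,\mathrm{Ult}(W,F),\eta)$ is iterable. Then $F|\nu\in K$ for all $\nu<\eta$.

This is Steel's criterion ([St, §7 and 8.6]; see also [CaZ, Lemma 15]). Here $W$ is a soundness witness for $K|\lambda$, and comparing $W$ with the phalanx exhibits $F$ as a restriction of an extender used in the comparison. As usual, the weasels and thick sets of [JS] take the place of the measurable cardinal of [St]. In particular, the height of $W$ is a large regular cardinal.

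**(K5)** If $W$ is an iterable weasel and $\lambda$ is an uncountable cardinal of $W$, then $W|\lambda\prec_{\Sigma_1}W$ in the language of premice. (This follows from condensation, in the form of [Sc, Lemma 2.3].)

**1.2 Lemma.** *$j(K|\kappa)=K^M|\delta=K|\delta$, and $\kappa$ is inaccessible in $K$.*

**Proof.** We have $K^M|\mu=K|\mu$. Suppose that $\gamma\in[\mu,\delta)$ is a cardinal of both models and $K^M|\gamma=K|\gamma$. In either model, the properly small levels projecting to $\gamma$ are cofinal below the successor of $\gamma$. These levels lie in $H(\delta)^M=H(\delta)^{V[G]}$, which is $\Sigma_1$-elementary in both $M$ and $V[G]$. By (K3) they are iterable in both, and by (K2) they are initial segments of both core models. So the agreement extends to the next cardinal, and by induction to $\delta$.

Now $K|\kappa\prec K|\delta$, and $\kappa$ is a cardinal of $K|\delta$. Hence $K|\kappa$ has no largest cardinal. As $\kappa$ is regular in $K$, it is inaccessible there. ⊣

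By elementarity, both $\kappa$ and $\delta$ are limits of inaccessibles of $K$. Work in $V[G]$, and take $W$ as in (K4) for $\lambda=\delta$. Given $\eta\in(\kappa,\delta)$ inaccessible in $K$, put
$$F=\{(a,X)\mid a\in[\eta]^{<\omega},\ X\in K,\ X\subseteq[\kappa]^{|a|},\ a\in j(X)\}.$$
This is an extender over $W$. The image of $K|\kappa$ in its ultrapower embeds into $j(K|\kappa)$ by a map that is the identity on $\eta$. So $\mathrm{Ult}(W,F)|\eta=K|\eta$.

Since $M$ may be ill-founded, we prove iterability by reflecting a counterexample to levels of $K$ about which $M$ is correct.

**1.3 Lemma.** *$\mathrm{Ult}(W,F)$ is well-founded, and $(W,\mathrm{Ult}(W,F),\eta)$ is iterable.*

**Proof.** Otherwise the same failure occurs with $W$ replaced by a sufficiently long, properly small, passive initial segment $P$ satisfying $\mathrm{ZFC}^-$. Take a countable elementary substructure of a large $H(\chi)$ containing $P$ and $F$.

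By (K1) in $V[G]$, $\kappa^{+K}$ has uncountable cofinality. So there is $\xi<\kappa^{+K}$ such that all subsets of $[\kappa]^{<\omega}$ lying in both $K$ and the substructure belong to $K|\xi$. Let
$$f=\{(a,X)\in F\mid X\in K|\xi\}.$$
If $\vec X\in K$ lists the subsets of $[\kappa]^{<\omega}$ in $K|\xi$ in length $\kappa$, then $f$ is computed from $j(\vec X)|\kappa$ and $\eta$. Thus $f\in K^M|\delta=W|\delta$. Collapsing the substructure gives:

> $(*)$ There are a countable transitive $\bar H\models\mathrm{ZFC}^-$, objects $\bar P,\bar F,\bar\kappa,\bar\eta\in\bar H$, and an elementary map $\sigma$ from $\bar P$ to a proper initial segment of $W$, such that:
>
> (i) $\sigma(\bar\kappa,\bar\eta)=(\kappa,\eta)$, and $(\sigma(a),\sigma(X))\in f$ whenever $(a,X)\in\bar F$.
>
> (ii) In $\bar H$, $\bar P$ is a properly small premouse satisfying $\mathrm{ZFC}^-$, and $\bar F$ is a $(\bar\kappa,\bar\eta)$-extender over it whose ultrapower $\bar U$ agrees with $\bar P$ below $\bar\eta$.
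>
> (iii) In $\bar H$, either $\bar U$ is ill-founded or $(\bar P,\bar U,\bar\eta)$ satisfies the formula of (K3).

The tree of attempts to build such objects, with $\sigma$ mapping into $P$ and with a rank function from $\bar H$ into $\delta$, belongs to $W$. It has a branch in $V[G]$, hence one in $W$. So $(*)$ holds in $W$. It is $\Sigma_1$ in $f,\kappa,\eta$, so by (K5) it has witnesses in $W|\delta=K|\delta$. Fix these, and call the embedding $\sigma_0:\bar P\to P_0$.

The restriction of $\sigma_0$ to $\bar P|\bar\kappa^{+\bar P}$ is countable in $K$, and so belongs to $K|\kappa^{+K}$. Another use of (K5) gives a proper initial segment $P_1$ of $K|\kappa^{+K}$ and an elementary $\sigma_1:\bar P\to P_1$ in $K$ with that same restriction. Since $\sigma_1\in V$ and $\sigma_0,\bar H\in M$, we can define in $M$
$$\pi:\bar U\to j(P_1),\qquad \pi([a,g])=j(\sigma_1(g))(\sigma_0(a)).$$
If $(a,X)\in\bar F$, then $\sigma_0(a)\in j(\sigma_0(X))=j(\sigma_1(X))$. So by Łoś's theorem $\pi$ is well defined and elementary. In particular $\bar U$ is well-founded in $M$, and hence in $\bar H$. Moreover, $\pi$ agrees with $\sigma_0$ on $\bar\eta$, and therefore on $\bar P|\bar\eta$.

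Now argue in $M$. Both $P_0$ and $j(P_1)$ are initial segments of $K^M$, and $\sup\sigma_0[\bar\eta]$ is a limit cardinal of $K^M$. The copying construction with $(\sigma_0,\pi)$ therefore lifts trees on $(\bar P,\bar U,\bar\eta)$ to trees on $K^M$ (compare [Sc, §2]). So this phalanx is iterable in $M$. But the $\Sigma_1$ statement in (iii) persists from $\bar H$ to $M$, a contradiction. ⊣

**Proof of Theorem A.** Suppose that there is no inner model with a Woodin cardinal. By 1.3 and (K4), for every $\nu\in(\kappa,\delta)$ inaccessible in $K$, the $(\kappa,\nu)$-extender over $K$ derived from $j$ belongs to $K|\delta$. Its ultrapower of $K|\delta$ is well-founded and includes $K|\nu$. Its embedding sends each $A\in\mathcal P(\kappa)\cap K$ to a set agreeing with $j(A)$ below $\nu$.

Hence $(K|\delta,j(A))$ satisfies "$\kappa$ is $j(A)$-strong". By elementarity, $(K|\kappa,A)$ satisfies "some cardinal is $A$-strong". As $A$ was arbitrary, $\kappa$ is Woodin in $K$, a contradiction. ⊣

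## §2 A Tower with the Chain Condition

An ideal over $\kappa$ with complete quotient is $2^\kappa$-saturated [KS, 1.1]. We shall have $2^\kappa=\delta$, so we need a generic embedding added by $\delta$-c.c. forcing. The usual stationary towers do not have this chain condition.

Write $(A)_u=\{v\mid(u,v)\in A\}$. For an extension $V[G]$, consider the property:

> $(\dagger)$ In $V[G]$ there is a sequence $\langle A_n\mid n<\omega\rangle$ of members of $\mathcal P(H(\kappa))^V$ such that every member of $\mathcal P(H(\kappa))^V$ is $(A_n)_u$ for some $n$ and some $u\in H(\kappa)^V$.

**2.1 Proposition.** *Suppose that $\delta$ is Woodin and $\kappa<\delta$ is Mahlo. There is a $\delta$-c.c. poset of size $\delta$ forcing that:*

*(a) There is an elementary $j:V\to N$ with critical point $\kappa$ and $j(\kappa)=\delta$, where $N$ is transitive and closed under sequences of length $<\delta$ in $V[G]$.*

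*(b) $\kappa$ is inaccessible in $V[G]$, and $(\dagger)$ holds.*

The proof rests on Woodin's end-extension argument (see [L]), which descends from the antichain catching of [FMS]. We restrict the tower to sets that have already caught whatever they can catch. This is in the spirit of Shelah's device of sealing exactly those antichains that can be sealed, described in [KS, §2].

Let $\Lambda$ be the set of $\eta\in(\kappa,\delta)$ of cofinality $\omega$. A set $x$ *meets* a pair $a=(\eta,A)$ if $a\in x$ and $x\cap V_\eta\in A$. It *catches* $D$ if it meets some member of $D$. We define the following by simultaneous recursion, with $\gamma$ ranging over the inaccessibles in $(\kappa,\delta)$.

- Let $D\subseteq V_\gamma$, let $u\subseteq V_{\gamma+1}$ have size $<\kappa$, and put $s=\sup(u\cap\gamma)$. Then $u$ *can catch* $D$ if there is $y\prec V_{\gamma+1}$ of size $<\kappa$ such that $u\subseteq y$, $y\cap V_s=u\cap V_s$, and $y$ meets some $(\eta,A)\in D$ with $\eta\in\Lambda\cap\gamma$ and $A\subseteq Z_\eta$.
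- A set $x$ is *good at* $\gamma$ if it catches every $D\in x\cap V_{\gamma+1}$ that $x\cap V_{\gamma+1}$ can catch. It is *good below* $\beta$ if it is good at all inaccessibles in $x\cap(\kappa,\beta)$.
- For $\eta\in\Lambda$, $Z_\eta$ consists of the $x\subseteq V_\eta$ such that $|x|<\kappa$, $x\cap\kappa\in\kappa$, and $x$ is good below $\eta$.

Goodness at $\gamma$ depends only on $x\cap V_{\gamma+1}$.

Fix a large regular $\chi$. A *model* is an $X\prec H(\chi)$ of size $<\kappa$ with $\kappa,\delta\in X$ and $X\cap\kappa\in\kappa$. A *stage* is a pair $(X,\beta)$ such that $X$ is a model, $\kappa<\beta=\sup(X\cap\beta)<\delta$, and $X$ is good below $\beta$. A stage $(Y,\beta')$ *extends* $(X,\beta)$ if $X\subseteq Y$, $\beta\le\beta'$, and $Y\cap V_\beta=X\cap V_\beta$. A chain of fewer than $\kappa$ stages has a common extension, given by the union and the supremum.

**2.2 Lemma.** *If $(X,\beta)$ is a stage and $\gamma\in X\cap[\beta,\delta)$, then some stage $(Y,\gamma+\omega)$ extends $(X,\beta)$.*

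**Proof.** We use induction on $\gamma$. Apply the induction hypothesis to each member of $X\cap\gamma$ in turn, skipping those already passed and taking unions at limits. Repeat this with the resulting model, $\omega$ times in all. We obtain an extension $(Y,\beta')$ with $Y\cap\gamma\subseteq\beta'\le\gamma+\omega$. If $\gamma$ is not inaccessible, $(Y,\gamma+\omega)$ is as required.

Suppose that $\gamma$ is inaccessible. Call a stage $(Y,s)$ *full* if $\gamma\in Y$ and $s=\sup(Y\cap\gamma)$. The preceding construction extends any stage $(Y,\beta')$ with $\beta'<\gamma\in Y$ to a full one. The union of a chain of fewer than $\kappa$ full stages is full.

Let $(Y,s)$ be full and $D\in Y\cap V_{\gamma+1}$. We *treat* $D$ as follows. If $Y\cap V_{\gamma+1}$ cannot catch $D$, do nothing. Otherwise take witnesses $y$ and $a=(\eta,A)$, and put
$$Y'=\{g(t)\mid g\in Y\text{ is a function on }V_\gamma,\ t\in y\cap V_\gamma\}.$$
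Then $Y\subseteq Y'\prec H(\chi)$. Every function $V_\gamma\to V_\gamma$ in $Y$ belongs to $y$, so $Y'\cap V_\gamma=y\cap V_\gamma$. In particular $Y'\cap V_s=Y\cap V_s$ and $Y'\cap V_\eta\in A\subseteq Z_\eta$. Thus $(Y',\max(s,\eta))$ is a stage extending $(Y,s)$, and all of its extensions meet $a$. Extend it to a full stage.

Starting from a full extension of $(X,\beta)$, treat all the subsets of $V_\gamma$ in the model in turn, and again repeat $\omega$ times. Let $Y$ be the union. Suppose that $D\in Y$ and that $y$ witnesses that $Y\cap V_{\gamma+1}$ can catch $D$. Then $y$ was also a witness at the full stage where $D$ was treated, so $Y$ catches $D$. Hence $Y$ is good at $\gamma$, and $(Y,\gamma+\omega)$ is a stage. ⊣

Recall that $A\subseteq Z_\eta$ is stationary iff for every $p\in H(\chi)$ some model $X\ni p$ has $X\cap V_\eta\in A$. It suffices that this hold for one model containing $(\eta,A)$. For $\eta\le\eta'$ in $\Lambda$, let
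$$A^{\eta'}=\{x\in Z_{\eta'}\mid x\cap V_\eta\in A\}.$$
By 2.2, $A^{\eta'}$ is stationary whenever $A$ is.

Let $T$ consist of the pairs $(\eta,A)$ with $\eta\in\Lambda$ and $A\subseteq Z_\eta$ stationary. Set $(\eta',A')\le(\eta,A)$ iff $\eta'\ge\eta$ and $A'\subseteq A^{\eta'}$. Note that *two conditions met by the same model are compatible*. Indeed, if $X$ meets $(\eta,A)$ and $(\eta',A')$ with $\eta\le\eta'$, then $X$ witnesses that $A^{\eta'}\cap A'$ is stationary.

**2.3 Lemma.** *$T$ has the $\delta$-c.c.*

**Proof.** Let $D$ be an antichain, and let $\gamma\in(\kappa,\delta)$ be $D$-strong up to $\delta$. We show that $D\subseteq V_\gamma$. If not, fix $b=(\eta,B)\in D$ with $\eta>\gamma$. Take $i:V\to M$ with critical point $\gamma$ such that
$$i(\gamma)>\eta+\omega,\qquad V_{\eta+\omega}\subseteq M,\qquad i(D)\cap V_{\eta+\omega}=D\cap V_{\eta+\omega}.$$
Then $b\in i(D\cap V_\gamma)$, and $M$ computes $Z_\eta$ correctly. Let $h\in M$ be a system of Skolem functions for $i(V_{\gamma+1})$. Choose a model $X$ that meets $b$ and contains $\gamma$, $D$, $h$ and $i|V_{\gamma+1}$.

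Put $u=X\cap V_{\gamma+1}$, so that $i(u)=i[u]\subseteq X$. Let $y$ be the closure under $h$ of
$$i(u)\cup(X\cap V_\eta)\cup\{b\}.$$
Then $y\in M$ has size $<\kappa$ there, and $y\subseteq X$. So $y\cap V_\eta=X\cap V_\eta\in B$. Also $s=\sup(i(u)\cap i(\gamma))$ is below $\gamma$, and $y\cap V_s=X\cap V_s=i(u)\cap V_s$. Thus $y$ witnesses in $M$ that $i(u)$ can catch $i(D\cap V_\gamma)$.

By elementarity, $u$ can catch $D\cap V_\gamma$. Since $X\cap V_\eta\in Z_\eta$, the model $X$ is good at $\gamma$, so it meets some $a\in D\cap V_\gamma$. Then $a$ and $b$ are distinct compatible members of $D$, a contradiction. ⊣

**Proof of 2.1.** As for any tower, a generic $G\subseteq T$ yields a coherent sequence of $V$-normal fine ultrafilters on the sets $Z_\eta$. Let $j:V\to N$ be the limit of their ultrapowers. The identity on $Z_\eta$ represents $j[V_\eta]$, and $x\mapsto\mathrm{otp}(x\cap\beta)$ represents $\beta$ for $\beta<\eta$. So the critical point is $\kappa$, and $j(\kappa)\ge\delta$.

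Let $\lambda<\delta$, and let $\tau_\xi$ $(\xi<\lambda)$ be names for elements of $N$. For each $\xi$ choose a maximal antichain $D_\xi$ such that each $a\in D_\xi$ forces some function $f_{\xi,a}$ to represent $\tau_\xi$. By 2.3 we may take all these functions to have one domain $Z_\eta$, with $\lambda<\eta$ and all $D_\xi\subseteq V_\eta$.

Outside a non-stationary set, each $x\in Z_\eta$ meets at most one $a\in D_\xi$. Put $g_\xi(x)=f_{\xi,a}(x)$ if there is exactly one, and $g_\xi(x)=0$ otherwise. Then $g_\xi$ is forced to represent $\tau_\xi$. So $x\mapsto\langle g_\xi(x)\mid\xi\in x\cap\lambda\rangle$ represents the function $j(\xi)\mapsto\tau_\xi^G$. Hence $N$ is well-founded and closed under sequences of length $<\delta$.

To see that $j(\kappa)\le\delta$, let $(\eta,A)\in T$ and $f:A\to\kappa$. Fix a normal measure $U$ on some $\gamma\in(\eta,\delta)$. If $X\ni U$ is a model meeting $(\eta,A)$ and $t\in\bigcap(U\cap X)$, then $\{g(t)\mid g\in X\}$ is a model with the same trace on $V_\eta$ and a new ordinal below $\gamma$, above $\sup(X\cap\gamma)$. Repeat this $f(X\cap V_\eta)+1$ times and then apply 2.2. It follows that
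$$\{x\in A^{\gamma+\omega}\mid f(x\cap V_\eta)<\mathrm{otp}(x\cap\gamma)\}$$
is stationary. This set forces $[f]<\gamma$, and (a) follows.

For (b), let $S$ consist of the $x\in Z_{\kappa+\omega}$ with the following two properties:

- $x\cap\kappa$ is inaccessible.
- There are $A_n\in x\cap V_{\kappa+1}$ $(n<\omega)$ such that every member of $x\cap V_{\kappa+1}$ is $(A_n)_u$ for some $n$ and $u\in x\cap V_\kappa$.

Given a countable $X_0\prec H(\chi)$ containing $\kappa$ and $\delta$, let
$$X_\alpha=\{g(u)\mid g\in X_0\text{ is a function on }V_\kappa,\ u\in V_\alpha\}.$$
As $\kappa$ is Mahlo, $X_\alpha\cap V_\kappa=V_\alpha$ for some inaccessible $\alpha<\kappa$. The sets $\{(u,v)\in V_\kappa\mid v\in g(u)\}$ for $g\in X_0$ show that $X_\alpha\cap V_{\kappa+\omega}\in S$. So $S$ is stationary.

Force below $(\kappa+\omega,S)$. Then $j[V_{\kappa+\omega}]\in j(S)$. This gives $(\dagger)$, and it makes $\kappa$ inaccessible in $N$, hence in $V[G]$. ⊣

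## §3 Completeness from the Chain Condition

In this section $\kappa=\kappa^{<\kappa}$ is uncountable and $\delta>\kappa$ is inaccessible. A *$\delta$-extension* is a generic extension by a $\delta$-c.c. poset of size at most $\delta$. The completion of such a poset also has size at most $\delta$.

A *$\delta$-embedding* in a $\delta$-extension $V[G]$ is an elementary $j:V\to N$, definable in $V[G]$ and with $N$ possibly ill-founded, such that:

(i) $j$ is the identity on $H(\kappa)$, $j(\kappa)=\delta$, and $j(H(\kappa))=H(\delta)^{V[G]}$.

(ii) Every element of $N$ is $j(f)(s)$ for some $f\in V$ with domain $H(\kappa)$ and some $s\in H(\delta)^{V[G]}$.

Given (i), we can arrange (ii) by passing to the elementary substructure of such elements.

Let $\mathrm{Add}(\kappa,\delta)$ consist of the partial functions $\delta\times\kappa\to2$ of size $<\kappa$. The idea of the next lemma is to assign one Cohen subset of $\kappa$ to each element of the complete algebra that adds $j$. Prescribing values of a generic on the range of $j$ is a device of Woodin (see [C]). Reading off a quotient from a lifted embedding is the method of duality in [F].

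**3.1 Lemma.** *Suppose that a $\delta$-extension $V[G]$ has a $\delta$-embedding $j:V\to N$ and contains a $V$-generic $H$ for $\mathrm{Add}(\kappa,\delta)$. Then in $V[H]$ there is a normal ideal $I$ over $\kappa$ with complete quotient. If $\kappa$ is a successor cardinal, $I$ can be chosen to be precipitous exactly when $N$ is well-founded.*

**Proof.** Let $G$ be generic for the complete algebra $B=\{b_\xi\mid\xi<\delta\}$, enumerated in $V$. Write $Q=\mathrm{Add}(\kappa,\delta)$, and regard $H$ also as a function on $\delta\times\kappa$. Work in $V[G]$, identifying sets of $N$ with their extensions.

Define $m:j[\delta]\times(\kappa+1)\to2$ by
$$m(j(\xi),\alpha)=H(\xi,\alpha)\ \text{ for }\alpha<\kappa,\qquad m(j(\xi),\kappa)=1\iff b_\xi\in G.$$
Let $x\in([\delta]^\kappa)^V$. Then $N$ has a bijection of $j(x)$ with $\delta$. So by (i), every partial function $j(x)\times\delta\to2$ of size $<\delta$ is a condition of $j(Q)$. The restriction of $m$ to $j(x)\times\delta$ has domain $j[x]\times(\kappa+1)$, which has size $<\delta$.

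By (ii), each maximal antichain of $j(Q)$ in $N$ is $j(f)(s)$ for some $f$ whose values are maximal antichains of $Q$. Since $Q$ has the $\kappa^+$-c.c., there are only $\delta$ such pairs $(f,s)$. For the same reason, each of these antichains is supported on $j(x)\times\delta$ for some $x\in([\delta]^\kappa)^V$. List them as $\langle D_\nu\mid\nu<\delta\rangle$.

We build a continuous increasing sequence of partial functions $p_\nu:j(\delta)\times\delta\to2$ $(\nu<\delta)$, of size $<\delta$ and with domains disjoint from $\mathrm{dom}(m)$. Given $p_\nu$, take $x$ for $D_\nu$ as above. The restriction of $p_\nu\cup m$ to $j(x)\times\delta$ is a condition, so it is compatible with some $r\in D_\nu$. Let $p_{\nu+1}=p_\nu\cup(r\setminus m)$.

The conditions included in $m\cup\bigcup_\nu p_\nu$ form an $N$-generic filter $H^*$. It contains $j(q)=j[q]$ for each $q\in H$, so $j$ lifts to $j:V[H]\to N[H^*]$. Let
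$$U=\{X\in\mathcal P(\kappa)^{V[H]}\mid\kappa\in j(X)\},\qquad X_\xi=\{\alpha\mid H(\xi,\alpha)=1\}.$$
Then $U$ is a $V[H]$-normal ultrafilter, and
$$X_\xi\in U\iff b_\xi\in G.\tag{1}$$

By the intermediate model theorem, $V[H]=V[G\cap B_0]$ for a complete subalgebra $B_0$ of $B$. The algebra $B'=B/(G\cap B_0)$ is complete in $V[H]$, and $G'=\{[b]\mid b\in G\}$ is generic for it. In $V[H]$ take a $B'$-name $\dot U$ for $U$. Take $d\in G'$ forcing that $\dot U$ is a $V[H]$-normal ultrafilter and that $X_\xi\in\dot U\iff[b_\xi]\in\dot G'$ for all $\xi$. The homomorphism
$$h:\mathcal P(\kappa)^{V[H]}\to B'|d,\qquad h(X)=d\wedge\|X\in\dot U\|,$$
is *onto*, because $h(X_\xi)=d\wedge[b_\xi]$. Its kernel $I$ is a normal ideal over $\kappa$, and $\mathcal P(\kappa)/I\cong B'|d$ is complete. Under this isomorphism $\dot U$ names the generic ultrafilter.

Now suppose that $\kappa=\mu^+$, so that $\delta=(\mu^+)^{V[G]}$. Consider the elementary map
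$$k:\mathrm{Ult}(V[H],U)\to N[H^*],\qquad k([g])=j(g)(\kappa).$$
By (1), $V[H][U]=V[G]$. So by 1.1 the ultrapower contains every subset of $\mu$ in $V[G]$. These are fixed by $k$, so the range of $k$ includes $H(\delta)^{V[G]}$, and by (ii) it includes $N$. Thus the ultrapower is well-founded iff $N$ is.

If it is ill-founded, $I$ is not precipitous. If it is well-founded, choose $d$ to force this as well. Then $I$ is precipitous. ⊣

**3.2 Lemma.** *If a $\delta$-extension satisfies $(\dagger)$ and has a $\delta$-embedding, then it has one whose target is ill-founded.*

**Proof.** Work in the extension, with $\langle A_n\rangle$ as in $(\dagger)$. Call a sequence $\vec B=\langle B_n\mid n<\omega\rangle$ *suitable* if for each $n$,
$$(H(\kappa)^V,\in,A_0,\dots,A_n)\prec(H(\delta),\in,B_0,\dots,B_n).\tag{2}$$
The given embedding provides a suitable sequence.

Conversely, a suitable $\vec B$ determines a map $e$ on $\mathcal P(H(\kappa))^V$ by $e((A_n)_u)=(B_n)_u$. By (2), $e$ is well defined and commutes with first-order definitions. Form the usual extender ultrapower from the pairs $(f,s)$, where $f\in V$ has domain $H(\kappa)^V$ and $s\in H(\delta)$. Thus
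$$[f,s]\in[g,t]\iff(s,t)\in e(\{(u,v)\mid f(u)\in g(v)\}),$$
and likewise for equality. Łoś's theorem holds. For $f$ with values in $H(\kappa)^V$, we identify $[f,s]$ with $e(f)(s)$. This gives a $\delta$-embedding $j_{\vec B}:V\to N_{\vec B}$ extending $e$.

If $R\in V$ well-orders $\kappa$, then $e(R)$ well-orders $\delta$. Indeed, by (2) its bounded restrictions have rank functions, and $\mathrm{cf}(\delta)>\omega$. Let $o(\vec B)$ be the supremum of the order types of these $e(R)$. Since $j_{\vec B}$ is continuous at $\kappa^{+V}$ by (ii),
$$o(\vec B)=(\delta^+)^{N_{\vec B}}.$$

Choose $\vec B$ with $o(\vec B)$ least, and suppose that $N=N_{\vec B}$ is well-founded. Then $N$ contains $H(\delta)$, the sequence $\langle A_n\rangle$, and each $B_n$. The tree in $N$ of finite sequences satisfying (2) has the branch $\vec B$. By absoluteness it has a branch $\vec B'\in N$.

Now $N$ computes $o(\vec B')$ as the supremum of fewer than $\delta$ ordinals, each below $(\delta^+)^N$. So $o(\vec B')<o(\vec B)$, a contradiction. ⊣

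It remains to supply $H$. For regular $\alpha<\lambda$, let $F(\alpha,\lambda)$ be the poset of partial functions $\lambda\times\alpha\to\alpha$ of size $<\alpha$. The next lemma combines absorption in the manner of [Ku] with Laver's term forcing (see [C]).

**3.3 Lemma.** *Let $j$ be a $\delta$-embedding in a $\delta$-extension $V[G]$, and let $C\subseteq H(\kappa)$ be a $\kappa$-c.c. poset in $V$. Suppose that $j(C)$ is $\delta$-c.c. in $V[G]$, that $c^*\subseteq j(C)$ is $V[G]$-generic, and that $V[G][c^*]$ contains a $V$-generic $g$ for $F(\kappa,\delta)^V$. Put $c=c^*\cap C$. Then:*

*(a) $c$ is $V$-generic, $V[G][c^*]$ is a $\delta$-extension of $V[c]$, and $j$ lifts to a $\delta$-embedding of $V[c]$ there.*

*(b) $V[G][c^*]$ contains a $V[c]$-generic $H$ for $\mathrm{Add}(\kappa,\delta)^{V[c]}$.*

*(c) If $(\dagger)$ holds for $V[G]$ over $V$, it holds for $V[G][c^*]$ over $V[c]$.*

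**Proof.** (a) Maximal antichains of $C$ are fixed by $j$. So $c$ is generic, and $j$ lifts to $V[c]\to N[c^*]$. By the chain conditions, members of $H(\kappa)^{V[c]}$ have names in $H(\kappa)^V$, and members of $H(\delta)^{V[G][c^*]}$ have names in $H(\delta)^{V[G]}$. Hence (i) and (ii) persist. The two-step iteration is $\delta$-c.c. with a dense subset of size at most $\delta$, and so is its quotient by $c$.

(b) By Easton's lemma, $g$ is generic over $V[c]$. In $V$ list $C$-names $\tau_\beta$ $(\beta<\kappa)$ for members of $2^{<\kappa}$, so that every such name is forced to equal one on the list.

Restrict attention to the dense set of $q\in F(\kappa,\delta)^V$ whose columns $q(\xi,\cdot)$ have ordinal domains. Let $q^c\in\mathrm{Add}(\kappa,\delta)^{V[c]}$ have as its $\xi$-th column the concatenation of the sequences $\tau_{q(\xi,i)}^c$. The map $q\mapsto q^c$ preserves order.

Suppose that $r\le q^c$ has columns of ordinal length, and take a name for $r$ that is forced to be such an extension. By the $\kappa$-c.c., some $y\in([\delta]^{<\kappa})^V$ is forced to contain the indices of its nonempty columns. For each $\xi\in y$, append to $q(\xi,\cdot)$ the index of a name for the missing end of the $\xi$-th column. This yields $q'\le q$ with $(q')^c=r$. So dense open sets pull back to dense sets, and $\{q^c\mid q\in g\}$ generates the required $H$.

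(c) Each subset of $H(\kappa)^{V[c]}$ in $V[c]$ has a name included in $H(\kappa)^V$. So the sets $\{(u,v)\mid u\in H(\kappa)^V,\ v\in((A_n)_u)^c\}$ serve, where sections that are not names are ignored. ⊣

**Proof of Theorem B.** Choose a Mahlo $\kappa\in(\mu,\delta)$, and let $V[G]$ be given by 2.1. It has a $\delta$-embedding $j$ with well-founded target, and it satisfies $(\dagger)$. Both $\kappa$ and $\delta$ are inaccessible in $V[G]$, and $V_\kappa^{V[G]}=V_\kappa$.

For inaccessible $\lambda>\mu$, let
$$C_\lambda=\mathrm{Col}(\mu,<\lambda)\times\prod\{F(\alpha,\lambda)\mid\mu<\alpha<\lambda,\ \alpha\text{ inaccessible}\},$$
where the product has supports of size $<\mu$. This poset is $\mu$-closed and included in $V_\lambda$.

It also has the $\lambda$-c.c. Given $\lambda$ conditions, first make their supports in the product a $\Delta$-system. Their collapse parts and their parts on the root are then partial functions whose sizes have a common bound below $\lambda$. A second $\Delta$-system argument gives two compatible conditions.

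Let $C=C_\kappa$. It forces $\kappa=\mu^+$, and $j(C)=C_\delta^{V[G]}$ is $\delta$-c.c. in $V[G]$. One factor of $j(C)$ is $F(\kappa,\delta)^{V[G]}$.

A maximal antichain of $F(\kappa,\delta)^V$ in $V$ is supported on $x\times\kappa$ for some $x\in([\delta]^\kappa)^V$. The models $V$ and $V[G]$ have the same conditions on $x\times\kappa$, since $\kappa$ stays regular and gains no bounded subsets. So the antichain remains maximal in $F(\kappa,\delta)^{V[G]}$. Hence a generic $c^*\subseteq j(C)$ adds a $V$-generic for $F(\kappa,\delta)^V$.

Take $c$ and $H$ from 3.3. Applied over $V[c]$ to the lifted embedding, 3.1 gives $I_0$ in $V[c][H]$. Applied to an ill-founded embedding from 3.2, it gives $I_1$ in the same model. Finally, $C*\mathrm{Add}(\kappa,\delta)$ is $\mu$-closed. ⊣

## §4 Completeness over $\omega_2$

A cardinal $\kappa$ is *virtually extendible* if for each $\alpha>\kappa$ some generic extension has an elementary embedding of $V_\alpha$ into a rank $V_\beta$ of the ground model, with critical point $\kappa$ and sending $\kappa$ above $\alpha$. Such cardinals remain virtually extendible in $L$, and every Silver indiscernible is virtually extendible in $L$ [GiS].

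We need only an elementary $V_{\kappa+1}\to V_{\delta+1}$ with critical point $\kappa$, existing in some generic extension. Then $\kappa$ and $\delta$ are Mahlo. The use of iterated Namba forcing to realize such an embedding without collapsing $\omega_1$ is due to Usuba [U].

We use the following results of Jensen [J], also stated in [U, §3]. Subcomplete forcing adds no reals. Countably closed forcing is subcomplete, and under CH so is Namba forcing $\mathrm{Nm}$. Subcompleteness is preserved by two-step iterations, and by revised countable support iterations in which each step collapses the size of the preceding iteration to at most $\omega_1$.

**Proof of Theorem C.** Let $\langle R_\alpha\mid\alpha\le\delta\rangle$ be the revised countable support iteration with
$$R_{\alpha+1}=R_\alpha*\mathrm{Col}(\omega_1,\omega_2)*\mathrm{Nm}*\mathrm{Col}(\omega_1,|R_\alpha|).$$
It adds no reals. For inaccessible $\alpha\le\delta$, as usual, $R_\alpha\subseteq V_\alpha$ is $\alpha$-c.c. and forces $\alpha=\omega_2$. Let $G$ be $R_\delta$-generic, with initial parts $G_\alpha$.

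At an inaccessible stage $\alpha<\delta$, the first collapse gives $\alpha$ cofinality $\omega_1$ and turns $\alpha^{+V}$ into $\omega_2$. So in $V[G]$ we have $\mathrm{cf}(\alpha)=\omega_1$ and $\mathrm{cf}(\alpha^{+V})=\omega$. Since $2^\kappa=\kappa^+$ in $V$, $(\dagger)$ holds, say by $\langle A_n\rangle$.

Consider the tree in $V[G]$ of finite sequences from $V_{\delta+1}^V$ such that
$$(V_\kappa,\in,A_0,\dots,A_n)\prec(V_\delta,\in,B_0,\dots,B_n).$$
It has a branch in a further generic extension, hence one in $V[G]$. The ultrapower construction of 3.2 gives $j:V\to N$ with $j(V_\kappa)=V_\delta$. By definability $j(R_\kappa)=R_\delta$, so $j$ lifts to $V[G_\kappa]\to N[G]$. By the chain conditions, this is a $\delta$-embedding of $V[G_\kappa]$ in its $\delta$-extension $V[G]$.

For $\lambda\in\{\kappa,\delta\}$, work in $V[G_\lambda]$. For each $V$-inaccessible $\alpha<\lambda$, let $\bar F(\alpha,\lambda)$ consist of the functions that are unions of countably many members of $F(\alpha,\lambda)^{V[G_\alpha]}$. Let $C_\lambda$ be the countable support product of these posets. It is countably closed, and uniformly definable over $(H(\lambda),\in,V_\lambda^V,G_\lambda)$. So $j(C_\kappa)=C_\delta$.

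We check that $C_\lambda$ has the $\lambda$-c.c. View conditions as partial functions on triples $(\alpha,\xi,i)$, and let $p|\gamma$ be the part of $p$ with $\alpha,\xi<\gamma$. Suppose that $\langle p_\gamma\mid\gamma<\lambda\rangle$ is given.

The $V$-inaccessible $\gamma<\lambda$ form a stationary set. Each has cofinality $\omega_1$ and is regular in $V[G_\alpha]$ for $\alpha<\gamma$. So for each of them $p_\gamma|\gamma=p_\gamma|\beta$ for some $\beta<\gamma$. By CH there are at most $\omega_1$ conditions of the form $p|\beta$ for a fixed $\beta<\lambda$. By Fodor's lemma, $p_\gamma|\gamma$ is therefore constant on a stationary set. Take $\gamma<\gamma'$ in that set with $p_\gamma=p_\gamma|\gamma'$. Then $p_\gamma\cup p_{\gamma'}$ is a condition.

Next, every $\omega$-sequence from $\kappa$ in $V[G]$ lies in $V[G_\kappa]$. This is because it is bounded in $\kappa=\omega_2^{V[G_\kappa]}$ and no reals were added. So if $x\in([\delta]^\kappa)^{V[G_\kappa]}$ and $p\in\bar F(\kappa,\delta)$, the restriction of $p$ to $x\times\kappa$ belongs to $F(\kappa,\delta)^{V[G_\kappa]}$. As in the proof of Theorem B, the maximal antichains of this poset in $V[G_\kappa]$ remain maximal in $\bar F(\kappa,\delta)$. Thus $C_\delta$ adds a $V[G_\kappa]$-generic filter on it.

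Now 3.3 applies over $V[G_\kappa]$ with $C=C_\kappa$, and 3.1 gives a normal ideal with complete quotient in $V[G_\kappa][c][H]$. In this model $\kappa=\omega_2$ and there are no new reals. Being a set generic extension of $L$, it has no inner model with a measurable cardinal. ⊣

Theorem A applies to successors of singular cardinals, but Theorem B does not. We leave that case open.

**4.1 Question.** Is one Woodin cardinal enough for the consistency of an ideal over $\aleph_{\omega+1}$ with complete quotient?
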